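\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\ve=\varepsilon
\newcommand{\id}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{McLennan ensembles at fixed driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maes and Neto\v{c}n\'y proved McLennan's formula for a fixed finite Markov process in the limit of weak driving. They suggested that, for boundary driven systems, large size can take the place of weak driving. We prove this for Kawasaki lattice gases with finite-range interaction, at every temperature in one dimension and at high temperature in every dimension. The difference of chemical potentials is arbitrary and no gradient condition is imposed. We find the exact asymptotic error of the McLennan ensemble, measured by a relative Fisher information, uniformly in the driving. With the correct profile of the chemical potential it is the tail of the Green--Kubo integral. The proof also gives local equilibrium and Fick's law for these models. For general jump processes we give a remainder bound that is explicit in the driving and involves no spectral gap.
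\end{abstract}

\maketitle

\section{Introduction}

In McLennan's description of a weakly driven steady state \cite{mac}, the equilibrium law $\rho_0$ is replaced by
\begin{equation}\label{mac}
\rho(x)\simeq \frac1Z\,\rho_0(x)\,e^{W(x)}
\end{equation}
where $-W(x)$ is the transient entropy flux of the process started from $x$. Maes and Neto\v{c}n\'y \cite{MN} made this a theorem for finite Markov jump processes: \eqref{mac} is correct to first order in the driving $\ve$, and the limits of long time and of weak driving commute. The system is kept fixed in that theorem. For a boundary driven lattice gas they add, expressly without proof, that it appears possible to keep $\ve$ fixed and to let the size $N$ grow instead. We answer three questions left open there.

(1) How large is the remainder?---In the Dirichlet norm the relative error is at most $\sinh\caA$, where $\caA$ is the largest work along a self-avoiding path (Theorem \ref{gen}). This holds for every finite process and every driving. It says little about a large system, for which $\caA$ is large.

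(2) Can large size replace weak driving?---Yes, for the lattice gas of \cite{MN} with any finite-range interaction, and for its versions in higher dimensions at high temperature. The small parameter is the gradient $\ve/N$ (Corollary \ref{cor}). The linear profile of the chemical potential must be replaced by the solution of Fick's law, and we take the time integral in $W$ to infinity after $N$.

(3) How accurate is the ensemble then?---We obtain the limit of the error exactly (Theorem \ref{main}). One term measures a wrong choice of profile. The other is the part of the Green--Kubo integral that has been cut off. In particular, local equilibrium alone is insufficient whenever that integral is nonzero.

Higher orders in $\ve$ at fixed size are studied in \cite{KN,CMW}. For the inclusion process the first order in $\ve$ is computed in \cite{VD}, and \cite{Cal} gives a formula of McLennan type for another class of steady states. The work closest to ours concerns stationary profiles and Fick's law. These are known for gradient models \cite{ELS,FLM} and for some non-gradient models with product equilibrium measures \cite{KLO,MO}. For interacting Gibbs measures, Varadhan and Yau \cite{VY} proved the hydrodynamic limit without reservoirs; we use their theorem on closed forms. Corrected local equilibria resembling our ensembles are used as trial states in \cite{FUY}, and quantitative results for Bernoulli measures are in \cite{FGW}. We know of no earlier proof that the McLennan correction describes the stationary law of a non-gradient system at fixed driving. Our method borrows from two-scale convergence \cite{All}, including the principle that convergence of energies identifies the corrector.

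Section \ref{jump} treats general jump processes and introduces the measure of error. Section \ref{gas} states the results for the lattice gas, and Section \ref{proof} contains their proofs.

\section{Markov jump processes}\label{jump}

\subsection{Set-up and assumptions}

Energies are in units of the temperature. On a finite state space we take rates with local detailed balance,
\[
\rho_0(x)\lambda(x,y)=\gamma(x,y)\,e^{F(x,y)/2}
\]
where $\gamma\ge0$ is symmetric, the work $F$ is antisymmetric, and the graph $\{\gamma>0\}$ is connected. The equilibrium process has $F=0$ and generator $L_0$. Let $\rho$ be the stationary law of the driven process and put $f=\rho/\rho_0$, $\psi=\log f$. We write $\nabla g(x,y)=g(y)-g(x)$ and, for symmetric weights $a$,
\[
\langle A,B\rangle_a=\frac12\sum_{x,y}a(x,y)A(x,y)B(x,y),\qquad \|A\|_a^2=\langle A,A\rangle_a
\]

The McLennan potential is
\begin{equation}\label{h}
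h=-\int_0^\infty e^{tL_0}w\,\id t,\qquad w(x)=\sum_y\frac{\gamma(x,y)}{\rho_0(x)}F(x,y)
\end{equation}
It solves $L_0h=w$, which means that $\langle F-\nabla h,\nabla g\rangle_\gamma=0$ for all $g$.

Let $q(x,y)=\rho(x)\lambda(x,y)$, and let $c(x,y)$ be the logarithmic mean $(s-t)/(\log s-\log t)$ of $s=q(x,y)$ and $t=q(y,x)$. The stationary current is $q(x,y)-q(y,x)=c\,(F-\nabla\psi)(x,y)$. Stationarity therefore reads
\begin{equation}\label{stat}
\langle F-\nabla\psi,\nabla g\rangle_c=0\qquad\text{for all }g
\end{equation}
and the entropy production rate is $\sigma=\|F-\nabla\psi\|_c^2$. We measure the error of an ensemble $\rho_0e^W$ by
\begin{equation}\label{pyth}
I(W):=\|\nabla(\psi-W)\|_c^2=\|F-\nabla W\|_c^2-\sigma
\end{equation}
where the equality follows from \eqref{stat}. These weights and this orthogonal decomposition are known \cite{Maas,YKDI}.

The ratio $I(W)/\sigma$ is the squared relative error in the thermodynamic forces $F-\nabla\psi$. When $F-\nabla W$ is bounded, $I(W)$ lies within constant factors of the relative Fisher information $\sum_{x,y}\pi(x)\lambda(x,y)\nabla g\,\nabla\log g$, with $\pi\propto\rho_0e^W$ and $g=\rho/\pi$.

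\subsection{McLennan formula with remainder}

\begin{theorem}\label{gen}
Let $\caA$ be the maximum of the sum of $F$ along a self-avoiding path. Then
\[
\|\nabla(\psi-h)\|_\gamma\le\sinh(\caA)\,\|F-\nabla h\|_\gamma
\]
\end{theorem}

\begin{remark}
For $F=\ve F_1$ the right-hand side is $O(\ve^2)$, and we recover the first-order formula of \cite{MN}. The factor $\sinh\caA$ does not depend on $\gamma$ or $\rho_0$. The first step of the proof is the heat bound of \cite{heat}, and the second is Wielandt's inequality.
\end{remark}

\begin{proof}
Every $y$ can be reached from every $x$ along edges with nonnegative current. Otherwise the net current out of the set of reachable states would be negative. On such edges $\nabla\psi\le F$, so $\max\psi-\min\psi\le\caA$.

The ratio $c/\gamma$ lies between $e^{\psi(x)+F(x,y)/2}$ and $e^{\psi(y)-F(x,y)/2}$, and $|F|\le\caA$. Its largest and smallest values thus differ by a factor at most $e^{2\caA}$. Hence $|c/(s\gamma)-1|\le\tanh\caA$ for some constant $s>0$. Put $A=\nabla(\psi-h)$ and $B=F-\nabla\psi$. Then $\langle A+B,A\rangle_\gamma=0$ and $\langle B,A\rangle_c=0$, so
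\[
\|A\|_\gamma^2=\Bigl\langle\Bigl(\frac{c}{s\gamma}-1\Bigr)B,A\Bigr\rangle_\gamma\le\tanh(\caA)\,\|A\|_\gamma\|B\|_\gamma
\]
Inserting $\|B\|_\gamma^2=\|F-\nabla h\|_\gamma^2+\|A\|_\gamma^2$ finishes the proof.
\end{proof}

\section{Boundary driven lattice gas}\label{gas}

\subsection{Set-up and assumptions}

The configurations are $x\in\{0,1\}^\Lambda$ with $\Lambda=\{0,\dots,N\}\times(\Z/N\Z)^{d-1}$. The energy $U(x)=\sum_AU_A\prod_{i\in A}x_i$ comes from a translation invariant interaction of finite range, and sites beyond the two faces are empty. We always take $N\ge3$ larger than twice the range.

\emph{For $d=1$ there is no further assumption. For $d\ge2$ the interaction is invariant under the lattice symmetries, and the temperature is high, i.e., the $U_A$ with $|A|\ge2$ are small enough.}

For a bond $b=(i,i+e)$, $e\in\{e_1,\dots,e_d\}$, let $x^b$ be $x$ with the two occupations exchanged. Let $x^i$ be $x$ with the occupation at $i$ inverted. Write $\nabla_bg(x)=g(x^b)-g(x)$, and similarly $\nabla_i$. The rates are
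\[
\lambda(x,x^b)=\lambda_b(x)=e^{-\nabla_bU/2},\qquad
\lambda(x,x^i)=e^{-\nabla_iU/2+\mu_i(1-2x_i)/2}\quad(i_1=0,N)
\]
with $\mu_i=0$ on the left face and $\mu_i=\ve$ on the right face. Thus $F=\ve(1-2x_i)$ for flips on the right face and $F=0$ otherwise. For $d=1$ this is the example of \cite{MN}. We denote by $\pi_\mu\propto e^{-U+\mu\sum_ix_i}$ the equilibrium laws in $\Lambda$, so that $\rho_0=\pi_0$. The current over $b=(i,i+e)$ is
\[
j_b=\lambda_b\theta_b,\qquad\theta_b=x_i-x_{i+e}
\]

Given a profile $v$ with $v(0)=0$ and $v(1)=\ve$, put $v_i=v(i_1/N)$. The McLennan ensemble with cutoff $T$ is defined by
\begin{equation}\label{WT}
W_T=\sum_iv_ix_i+\sum_{b=(i,i+e_1)}(v_{i+e_1}-v_i)\int_0^Te^{tL_0}j_b\,\id t
\end{equation}
For $T=0$ it is local equilibrium. For $T=\infty$ and $v(u)=\ve u$ it is \eqref{h} up to a constant, and this is the formula of \cite{MN}.

On $\Z^d$, let $\nu_\mu$ be the Gibbs state with chemical potential $\mu$, density $n(\mu)$ and compressibility $\chi=n'$. Let $\tau_i$ be the shifts and $L$ the generator of the exchange dynamics. A subscript $e$ refers to the bond $(0,e)$. The conductivity is
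\begin{equation}\label{gk}
\kappa(\mu)=\frac12\nu_\mu(\lambda_{e_1}\theta_{e_1}^2)-\int_0^\infty\caC_\mu(t)\,\id t,\qquad
\caC_\mu(t)=\sum_i\nu_\mu\bigl(j_{e_1}\,\tau_ie^{tL}j_{e_1}\bigr)\ge0
\end{equation}
It is positive and continuous, see Lemma \ref{slope}. Put $\Phi(\mu)=\int_0^\mu\kappa$. The Fick profile $\bar v$ is given by
\[
\Phi(\bar v(u))=u\,\Phi(\ve),\qquad\text{so that}\quad\kappa(\bar v)\,\bar v'=\Phi(\ve)
\]

\subsection{McLennan formula for large systems}

Fix any $\ve_0<\infty$. We allow profiles $v$, depending on $\ve$, for which $v'(u)/\ve$ extends to a continuous function of $(u,\ve)\in[0,1]\times[-\ve_0,\ve_0]$. Both $\ve u$ and $\bar v$ qualify. Let $\mathbb D=[0,1]\times(\mathbb R/\Z)^{d-1}$.

\begin{theorem}\label{main}
Let $0\le T<\infty$, let $V$ be a local function and $\varphi\in C(\mathbb D)$. Then
\begin{align}
N^{-d}\sum_i\varphi(i/N)\,\rho(\tau_iV)&=\int_{\mathbb D}\varphi(u)\,\nu_{\bar v(u_1)}(V)\,\id u+o(1)\label{le}\\
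N^{2-d}\sigma&=\ve\,\Phi(\ve)+\ve^2o(1)\label{fick}\\
N^{2-d}I(W_T)&=\int_0^1\Bigl[\kappa(\bar v)(v'-\bar v')^2+v'^2\int_{2T}^\infty\caC_{\bar v}(t)\,\id t\Bigr]\id u+\ve^2o(1)\label{err}
\end{align}
where $o(1)\to0$ as $N\to\infty$, uniformly in $0<|\ve|\le\ve_0$. In particular, for $v=\bar v$,
\[
\lim_{T\uparrow\infty}\ \limsup_{N\uparrow\infty}\ \sup_{0<|\ve|\le\ve_0}\frac{I(W_T)}{\sigma}=0
\]
\end{theorem}

The regime of \cite{MN} and the regime of large $N$ combine into one statement.

\begin{corollary}\label{cor}
Take $v=\bar v$ and $\eta>0$. For every sufficiently large $T$ there is $\delta>0$ such that
\[
I(W_T)\le\eta\,\ve^2N^{d-2}\qquad\text{whenever }0<|\ve|\le\ve_0\text{ and }|\ve|/N\le\delta
\]
\end{corollary}

\begin{remark}
Both ingredients of \eqref{WT} are needed. By \eqref{err}, the linear profile leaves an error of the order of $\sigma$ unless $\kappa$ is constant between $0$ and $\ve$. Its relative error does vanish for $N\to\infty$, $T\to\infty$ and $\ve\to0$, in that order. Local equilibrium leaves an error of the order of $\sigma$ unless $\caC_{\bar v}\equiv0$, as happens in gradient models.
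\end{remark}

\begin{remark}
One cannot ask that the ensemble reproduce every local expectation to order $1/N$. For $U=0$ and $d=1$, $W_T$ is affine in $x$ and the ensemble is a product measure. The stationary covariances, however, are of exact order $1/N$ \cite{Sp83}.
\end{remark}

\section{Proofs}\label{proof}

By \eqref{pyth}, the error is known once local equilibrium and Fick's law are. We obtain those by identifying the limit of the stationary current on configuration space. Constants $C,\alpha>0$ do not depend on $N$, on $\ve$ or on the scales $k,K$.

\subsection{Equilibrium input}

For a cube $Q$, let $\caG_Q$ be generated by the particle number in $Q$ and the configuration outside $Q$. The conditional expectation $E[\,\cdot\,|\caG_Q]$ is the same under all $\pi_\mu$ and $\nu_\mu$.

A \emph{form} is a family $\xi_e\in L^2(\nu_\mu)$, extended to all bonds by $\xi_{(i,i+e)}=\tau_i\xi_e$. The scalar product is
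\[
\langle\xi,\xi'\rangle=\frac12\sum_e\nu_\mu(\lambda_e\xi_e\xi'_e)
\]
A form is \emph{closed} if its sum along each closed path of exchanges vanishes almost surely. Examples are the form $\theta^e$, equal to $\theta_b$ on bonds parallel to $e$ and to zero on other bonds, and the \emph{exact} forms $\nabla\Gamma_V$, with $\Gamma_V=\sum_i\tau_iV$ and $V$ local.

The following published results hold under our assumptions. The temperature enters the proof only through them.

\begin{itemize}
\item[(E1)] The Gibbs state $\nu_\mu$ is unique. Uniformly in $\mu$, covariances of local functions decay exponentially, also in finite volume, and the influence of a boundary decays exponentially with its distance. Moreover $\chi\ge n(1-n)/C$. A shift invariant law that is reversible for all exchanges is a mixture of the $\nu_\mu$, $\mu\in[-\infty,\infty]$. See \cite{Geo}.
\item[(E2)] For $Q$ of side $\ell$, $\operatorname{Var}(H|\caG_Q)\le C\ell^2\sum_{b\subset Q}E[(\nabla_bH)^2|\caG_Q]$ for all $H$. See \cite{LY,CM1}.
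\item[(E3)] If $i,j\in Q$ are at distance at least $\ell/5$ from $Q^c$, then $|E[x_i-x_j|\caG_Q]|\le C\ell^{-d}$. This combines (E1) with the equivalence of ensembles with error $C/|Q|$, see \cite{LY,CM2}.
\item[(E4)] Every closed form lies in the closed linear span of the $\theta^e$ and the exact forms \cite{VY}.
\item[(E5)] For $j,j'$ on a lattice line, the exchange of $x_j$ and $x_{j'}$ satisfies
\[
\pi_\mu((\nabla_{jj'}H)^2)\le C|j-j'|\sum_{b\subset[j,j']}\pi_\mu((\nabla_bH)^2)
\]
See \cite{SY,VY}. It also follows from the product case \cite[Lemma 5.2]{Qu} by conditioning on all but a sparse set of sites of the segment.
\item[(E6)] For $|\mu|\le\ve_0$, the heat-bath Glauber semigroup $\mathsf P_t$ of $\pi_\mu$ satisfies $\|\mathsf P_tV-\pi_\mu(V)\|_\infty\le Ce^{-\alpha t}\sum_j\|\nabla_jV\|_\infty$. In particular its gap is at least $\alpha$. See \cite{SZ,Lig}.
\end{itemize}

We also use the finite speed of propagation of local dynamics \cite[Section I.3]{Lig}, and the variational form of \eqref{gk} \cite[Part II, Chapter 2]{Sp}. The latter says that the projections $\omega^e$ of $\theta^e$ onto the orthogonal complement of the exact forms satisfy
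\[
\langle\omega^e,\omega^{e'}\rangle=\langle\omega^e,\theta^{e'}\rangle=\kappa\,\delta_{ee'}
\]
Here the lattice symmetry is used. In particular $\kappa\le\|\theta^e\|^2\le Cn(1-n)\le C\chi$.

\subsection{Three estimates}

Put $D_b(g)=\rho_0((\nabla_b\sqrt g)^2)$ and $D_b=D_b(f)$. For $i$ on a face put $D_i=\pi_{\mu_i}((\nabla_i\sqrt{\rho/\pi_{\mu_i}})^2)$. Take $W=\ve\sum_ii_1x_i/N$. Then $F-\nabla W$ equals $-\ve\theta_b/N$ on bonds parallel to $e_1$ and vanishes on all other transitions. Hence \eqref{stat} gives
\begin{equation}\label{sig}
\sigma=\langle F-\nabla\psi,F-\nabla W\rangle_c=\frac{\ve}{2N}\sum_{b\parallel e_1}\rho_0(j_b\nabla_bf)
\end{equation}
The logarithmic mean is at most the arithmetic mean, and $(s-t)\log(s/t)\ge4(\sqrt s-\sqrt t)^2$. So \eqref{pyth} and the Cauchy--Schwarz inequality give
\begin{equation}\label{apriori}
\sum_bD_b+\sum_iD_i\le C\sigma\le C\ve^2N^{d-2},\qquad\sum_b\rho_0(|\nabla_bf|)\le C|\ve|N^{d-1}
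\end{equation}

The first estimate expresses large-scale density gradients through local ones. Fix a direction $e$. Let $m_k(i)$ be the particle density in $i+[0,2^k)^d$, let $Q_k(i)=i+[-2^{k+2},2^{k+2}]^d$, and put
\[
\Delta_k(i)=2^{-k}\bigl[m_k(i+2^ke)-m_k(i)\bigr],\quad R_k(i)=E[\Delta_k(i)|\caG_{Q_k(i)}],\quad Z_k=\Delta_k-R_k
\]
By (E3), $|R_k|\le C2^{-k(d+1)}$. For $k\le K$ we have
\[
\Delta_K(i)=\sum_zp_{k,K}(z)\,\Delta_k(i+z)
\]
where $p_{k,K}$ is the convolution of the uniform laws on $2^k\Z^d\cap[0,2^K)^d$ and on $(2^k\Z\cap[0,2^K))\,e$. Thus $p_{k,K}\le2^{-(K-k)d}$, $p_{k,K}=p_{k,k+1}*p_{k+1,K}$, and $Q_k(i+z)\subset Q_K(i)$ on the support of $p_{k,K}$. The difference
\[
X_k(i)=Z_{k+1}(i)-\sum_zp_{k,k+1}(z)Z_k(i+z)
\]
contains only $R$-terms. Therefore
\begin{equation}\label{X}
|X_k|\le C2^{-k(d+1)},\qquad E[X_k(i)|\caG_{Q_{k+1}(i)}]=0
\end{equation}

\begin{lemma}\label{multi}
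Let $g\ge0$ with $\rho_0(g)\le C$. Let $Q_K(i)\subset\Lambda$ have side less than $N/2$, and write $\bar D_Q=|Q|^{-1}\sum_{b\subset Q}D_b(g)$. For $k\le K$,
\begin{gather}
\Bigl|\rho_0(gZ_K(i))-\sum_zp_{k,K}(z)\,\rho_0(gZ_k(i+z))\Bigr|\le C2^{-kd/2}\bar D_{Q_K(i)}^{1/2}\label{m1}\\
|\rho_0(g\Delta_K(i))|\le C\bar D_{Q_K(i)}^{1/2}+C2^{-K(d+1)}\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q$ have side $\ell$, let $E[X|\caG_Q]=0$, and put $a=E[\sqrt g\,|\caG_Q]$. By (E2),
\begin{equation}\label{gap}
|\rho_0(gX)|=|\rho_0((\sqrt g-a)(\sqrt g+a)X)|\le C\|X\|_\infty\,\ell^{1+d/2}\bar D_Q^{1/2}
\end{equation}
The difference in \eqref{m1} telescopes to
\[
\sum_{s=k}^{K-1}\sum_zp_{s+1,K}(z)\,\rho_0(gX_s(i+z))
\]
By \eqref{X} and \eqref{gap}, $|\rho_0(gX_s(i+z))|\le C2^{-sd/2}\bar D_{Q_{s+1}(i+z)}^{1/2}$. The cubes $Q_s(i+z)$, $z\in2^s\Z^d$, have bounded overlap, so $\sum_zp_{s,K}(z)\bar D_{Q_s(i+z)}\le C\bar D_{Q_K(i)}$ for every $s\le K$. Jensen's inequality now gives \eqref{m1}. For \eqref{m2} take $k=0$, apply \eqref{gap} to $Z_0$, and add the bound on $R_K$.
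\end{proof}

The second estimate is the analogue for forms. Solve the Poisson equation for the exchanges in $Q_k(0)$ with source $Z_k(0)$, at each particle number and boundary condition. This gives local functions $Y_b$ such that, under every $\pi_\mu$ and $\nu_\mu$,
\begin{equation}\label{Y}
E[HZ_k(0)]=\sum_{b\subset Q_k(0)}E[Y_b\nabla_bH]\qquad\text{for all }H
\end{equation}
For a closed form $\xi$ put $S_k^e(\xi)=\sum_b\nu_\mu(Y_b\xi_b)$. This equals $\nu_\mu(HZ_k(0))$ for any $H$ with $\nabla_bH=\xi_b$ inside $Q_k(0)$.

\begin{lemma}\label{slope}
The limit $S^e=\lim_kS_k^e$ exists on closed forms. Uniformly in $\mu$,
\[
|S^e(\xi)|\le C\|\xi\|,\qquad|S^e(\xi)-S_k^e(\xi)|\le C2^{-kd/2}\|\xi\|
\]
If $\xi$ is closed and orthogonal to the exact forms, then
\begin{equation}\label{ohm}
\langle\xi,\theta^e\rangle=\frac{\kappa}{\chi}\,S^e(\xi)
\end{equation}
The conductivity $\kappa$ is positive and continuous on $\mathbb R$.
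\end{lemma}

\begin{proof}
Choose $H$ with $\nabla_bH=\xi_b$ inside $Q_{k+1}(0)$ and with zero conditional mean. By (E2) its $L^2$ norm is at most $C2^{k(1+d/2)}\|\xi\|$. By shift invariance $S^e_{k+1}(\xi)-S^e_k(\xi)=\nu_\mu(HX_k(0))$, and by \eqref{X} this is at most $C2^{-kd/2}\|\xi\|$ in absolute value. In the same way $|S_0^e(\xi)|\le C\|\xi\|$. The two bounds follow.

For $\xi=\nabla\Gamma_V$ let $H$ be the sum of the translates of $V$ that meet $Q_k(0)$. For $\xi=\theta^{e'}$ let $H=\sum_{i\in Q_k(0)}(i\cdot e')x_i$. In both cases $S_k^e(\xi)$ is the covariance of $H$ with $\Delta_k(0)-R_k(0)$. By (E1), $H$ has variance $O(2^{k(d+2)})$, so its covariance with $R_k(0)$ tends to zero. In the covariance with $\Delta_k(0)$ we may extend the sum defining $H$ to $\Z^d$, with a vanishing error. Shift invariance then gives $0$ in the first case and $\chi\delta_{ee'}$ in the second. Hence
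\[
S^e(\omega^{e'})=\chi\,\delta_{ee'}
\]
In particular $\omega^e\ne0$ and $\kappa>0$. By (E4), a closed form orthogonal to the exact forms is a linear combination of the $\omega^e$. This proves \eqref{ohm}.

Finally let $\mu'\to\mu$, and consider the form $\omega^{e_1}$ at $\mu'$. Its norm is bounded, so along a subsequence the signed measures $\omega^{e_1}_e\nu_{\mu'}$ converge weakly to $\xi_e\nu_\mu$ with $\xi_e\in L^2(\nu_\mu)$. Closedness and orthogonality to the exact forms are linear identities against local functions that do not depend on $\mu'$. They pass to the limit, as does each $S_k^{e_1}$. By the uniform bound, $S^{e_1}(\xi)=\lim\chi(\mu')=\chi(\mu)$. Thus $\kappa(\mu')\to\langle\xi,\theta^{e_1}\rangle=\kappa(\mu)$ by \eqref{ohm}.
\end{proof}

The third estimate compares $\rho$ with the reservoirs, in the manner of F\"ollmer \cite{Fol}.

\begin{lemma}\label{res}
There are numbers $a_i\ge0$, whose average over the layer $i_1=s$ is at most $C|\ve|\sqrt{(s+1)/N}$, such that
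\[
|\rho(V)-\pi_0(V)|\le(a_i+a_{i'})\|V\|_\infty
\]
for all $V$ depending only on $x_i,x_{i'}$. The same holds for $\pi_\ve$ with $N-s$ in place of $s$. Moreover $\rho_0(|f-1|)\le C|\ve|N^{d/2}$.
\end{lemma}

\begin{proof}
Put $\mathcal D_j=\rho_0((\nabla_j\sqrt f)^2)$, and let $j'$ be the projection of $j$ onto the left face. One flips $x_j$ by exchanging $j$ and $j'$, flipping $j'$, and exchanging again. Each of these moves changes $U$ by a bounded amount. By (E5),
\[
\mathcal D_j\le C(j_1+1)\Bigl(D_{j'}+\sum_{b\subset[j',j]}D_b\Bigr)
\]
By \eqref{apriori}, the average of $\mathcal D_j$ over the layer $s$ is at most $C\ve^2(s+1)/N$. The Glauber gap then gives
\[
\rho_0(|f-1|)^2\le C\operatorname{Var}_{\rho_0}(\sqrt f)\le C\sum_j\mathcal D_j\le C\ve^2N^d
\]

Let $E_j$ be the conditional expectation under $\pi_0$ given all sites but $j$. Then
\[
\pi_0(V)-\rho(V)=\int_0^\infty\sum_j\rho\bigl((E_j-1)\mathsf P_tV\bigr)\,\id t
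\]
By reversibility the $j$-th term is at most $C\|\nabla_j\mathsf P_tV\|_\infty\sqrt{\mathcal D_j}$ in absolute value. Let $r$ be the distance from $j$ to $\{i,i'\}$. By (E6) and finite speed of propagation, $\|\nabla_j\mathsf P_tV\|_\infty\le C\min(e^{-\alpha t},e^{Ct-r})\|V\|_\infty$. We may thus take $a_i=C\sum_je^{-\alpha'|i-j|}\sqrt{\mathcal D_j}$ with some $\alpha'>0$. The argument for the right face is the same, since $D_b=\pi_\ve((\nabla_b\sqrt{\rho/\pi_\ve})^2)$.
\end{proof}

\subsection{The limit of the stationary current}

For uniformity it suffices to prove Theorem \ref{main} along a subsequence of an arbitrary sequence $N\to\infty$, $0\ne\ve=\ve_N\to\ve_*\in[-\ve_0,\ve_0]$.

\medskip\noindent\emph{Step 1: compactness.}
Let $m^x=N^{-d}\sum_ix_i\delta_{i/N}$. It lies in the weakly compact set of positive measures on $\mathbb D$ with mass at most $2$. Extend $x$ to $\Z^d$ periodically and by empty sites. For a continuous function $G(u,m,x)$ put $G_i=G(i/N,m^x,\tau_ix)$ and
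\[
P_N(G)=N^{-d}\sum_i\rho(G_i),\qquad
M^e_N(G)=\frac{N^{1-d}}{\ve}\sum_i\rho_0\bigl(G_i\nabla_{(i,i+e)}f\bigr)
\]
By \eqref{apriori} these measures have bounded total variation. Factoring $\nabla_bf$ as a difference of squares, we also get
\[
M_N^e(G)^2\le CP_N(G^2)+C\|G\|_\infty^2/N
\]
Along a subsequence, therefore, $P_N\to P$ and $M_N^e\to\xi_eP$ with $\xi_e\in L^2(P)$. By Cauchy--Schwarz, bonds within a bounded distance of the faces do not contribute.

Under $P$, the point $u$ is uniform and independent of $m$. The measure $m$ has a density $0\le m(u)\le1$, and $P(x_0|u,m)=m(u)$. We write $\E$ for the expectation over $m$. Relabeling the sum over $i$ shows that $P$ is invariant under shifts of $x$. It also shows that $\xi_b$ is the limit density when $\nabla_{(i,i+e)}$ is replaced by $\nabla_{i+b}$.

An exchange changes $m^x$ by $o(1)$, so reversibility of $\rho_0$ gives
\[
P_N(\lambda_e\nabla_eG)=\frac\ve NM_N^e(\lambda_eG)+o(1)\to0
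\]
By (E1), given $(u,m)$, the law of $x$ is a mixture of the $\nu_\mu$.

Next, $\xi$ is closed. Suppose that the exchanges at $b_1,\dots,b_r$ form a closed path on a cylinder set, and let $T_s$ be the composition of the first $s-1$ of them. On that set $\sum_s(\nabla_{b_s}f)\circ T_s=0$. Test all translates of this identity against a function $G$ supported on the set, and change variables by $T_s$ in the $s$-th term. The Jacobian is a local function, the same for $\rho_0$ and for $P$. Passing to the limit and changing variables back gives $P(G\sum_s\xi_{b_s}\circ T_s)=0$.

\medskip\noindent\emph{Step 2: the mixture is trivial.}
Fix $j$ and put $y_k=j+10\cdot2^ke_1$. The difference $m_{k+1}(y_{k+1})-m_k(y_k)$ is a combination, with bounded coefficients, of boundedly many terms $2^k\Delta_k(i)$ in various directions. Here $i-j\in2^k([10,21]\times[0,1]^{d-1})$, so $Q_k(i)$ does not contain $j$. For $g=fx_j$ we thus have $D_b(g)\le D_b$ in these cubes.

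Let $\delta$ be small and $\delta\le2^K/N<2\delta$. Apply \eqref{m2} and sum over the $j$ at distance at least $30\cdot2^K$ from the faces. With \eqref{apriori},
\[
N^{-d}\sum_j\bigl|\rho\bigl(x_j[m_K(y_K)-m_k(y_k)]\bigr)\bigr|
\le C\sum_{s=k}^{K-1}\Bigl(\frac{2^s}N+2^{-sd}\Bigr)\le C(\delta+2^{-kd})
\]
Let $N\to\infty$, along a subsequence on which $2^K/N$ converges, then $\delta\to0$, and then $k\to\infty$. The average of $\rho(x_jm_K(y_K))$ tends to $\E\int m(u)^2\id u$. The average of $\rho(x_jm_k(y_k))$ tends to $P(\hat n^2)$, where $\hat n$ is the spatial density of $x$. The two limits agree, and $P(\hat n|u,m)=m(u)$. Hence $\hat n=m(u)$ almost surely.

Thus, given $(u,m)$, the law of $x$ is $\nu_\mu$ with $n(\mu)=m(u)$, and $\xi=\xi(u,m,\cdot)$ is a closed form for that measure. Where $m(u)\in\{0,1\}$ all exchanges are trivial, so $\xi=0$, and we set $S^e(\xi)=0$.

\medskip\noindent\emph{Step 3: stationarity.}
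Let $\Theta(m)=\vartheta(m(\zeta_1),\dots,m(\zeta_r))$, with $\vartheta$ and the $\zeta_s$ smooth and the $\zeta_s$ vanishing on the faces. Put $\Theta'(m)=\sum_s\partial_s\vartheta\,\zeta_s$. Then $\Theta(m^x)$ is unchanged by flips on the faces, and it changes by $O(N^{-d-1})$ in an exchange. Let $\varphi$ be smooth with support away from the faces.

For any $g$ unchanged by the flips, stationarity gives $\sum_b\rho_0(\lambda_b\nabla_bf\,\nabla_bg)=0$. First take $g=\Theta(m^x)\sum_i\varphi(i/N)\tau_iV$ with $V$ local. For $b=(i,i+e)$,
\[
\nabla_bg=\Theta\,\varphi(i/N)\,\tau_i\nabla_e\Gamma_V+O(1/N)
\]
In the limit $\E[\Theta\int\varphi\,\langle\xi,\nabla\Gamma_V\rangle\,\id u]=0$. So $\xi$ is almost surely orthogonal to the exact forms, and \eqref{ohm} applies to it.

Next take $g=N^{d+1}\Theta(m^x)$, for which $\nabla_bg=\theta_b\,\partial_e\Theta'(m^x)(i/N)+O(1/N)$. This gives
\begin{equation}\label{weak}
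\E\int\sum_e\langle\xi,\theta^e\rangle\,\partial_e\Theta'(m)\,\id u=0
\end{equation}
Finally, \eqref{sig} becomes
\begin{equation}\label{siglim}
\lim\frac{N^{2-d}\sigma}{\ve^2}=\E\int\langle\xi,\theta^{e_1}\rangle\,\id u
\end{equation}

\medskip\noindent\emph{Step 4: the density gradient.}
Let $\Theta\ge1$ and $g=f\,\Theta(m^x)$, so that $D_b(g)\le CD_b+CN^{-2d-2}$. Choose $K$ with $N^{4/5}\le2^K<2N^{4/5}$. Multiply the difference in \eqref{m1} by $N^{1-d}\varphi(i/N)$ and sum over $i$. By \eqref{apriori} the result is at most $C2^{-kd/2}(|\ve|+N^{-d})$, and the term $N^{-d}$ is absent when $\Theta=1$.

In the part containing $Z_k$, use \eqref{Y} and $2^K/N\to0$. The variation of $\Theta$ contributes $O(N^{-d})$, and that part converges to $\ve_*\E[\Theta\int\varphi\,S_k^e(\xi)\,\id u]$. Letting $k\to\infty$ and using Lemma \ref{slope},
\begin{align}
\lim N^{1-d}\sum_i\varphi(i/N)\,\rho(\Theta Z_K(i))&=\ve_*\,\E\Bigl[\Theta\int\varphi\,S^e(\xi)\,\id u\Bigr]\label{s1}\\
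\lim\frac{N^{1-d}}{\ve}\sum_i\varphi(i/N)\,\rho(Z_K(i))&=\E\int\varphi\,S^e(\xi)\,\id u\label{s2}
\end{align}
We have $N|R_K|\to0$, and summation by parts gives
\begin{equation}\label{sbp}
N^{1-d}\sum_i\varphi(i/N)\Delta_K(i)=-N^{-d}\sum_i\bigl[\partial_e\varphi(i/N)+O(2^K/N)\bigr]x_i
\end{equation}
with error coefficients that do not depend on $x$. The left-hand side of \eqref{s1} is thus $-\E[\Theta\int m\,\partial_e\varphi\,\id u]$. Since $\Theta$ and $\varphi$ are arbitrary, almost surely
\begin{equation}\label{grad}
m\in H^1(\mathbb D),\qquad\partial_em=\ve_*S^e(\xi)
\end{equation}

To find the boundary values, let $m_B$ be the density in a cube $B$ of side $\delta N$ that touches the left face. Then $(m_B-n(0))^2$ is an average of two-site functions, and its $\pi_0$-expectation tends to zero by (E1). By Lemma \ref{res} its $\rho$-expectation, averaged over the positions of $B$, is at most $C\sqrt\delta+o(1)$. Let $N\to\infty$ and then $\delta\to0$. The trace of $m$ on the left face is then $n(0)$ almost surely. Likewise the trace on the right face is $n(\ve_*)$.

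\subsection{Local equilibrium and Fick's law}

\emph{The case $\ve_*\neq0$.}
Define $\hat\Phi$ by $\hat\Phi(n(\mu))=\Phi(\mu)$. Its derivative $\kappa/\chi$ is positive, continuous and bounded on $(0,1)$. So $\hat\Phi$ extends to a strictly increasing Lipschitz function on $[0,1]$. By \eqref{ohm} and \eqref{grad},
\begin{equation}\label{cur}
\ve_*\langle\xi,\theta^e\rangle=\partial_e\hat\Phi(m)
\end{equation}
Let $\bar m(u)=n(\bar v(u_1))$, with $\bar v$ taken at $\ve_*$. Then $\hat\Phi(\bar m)=u_1\Phi(\ve_*)$ is harmonic and $\hat\Phi(m)-\hat\Phi(\bar m)\in H_0^1(\mathbb D)$.

Let $\zeta$ be a Dirichlet eigenfunction of the Laplacian on $\mathbb D$, and write $(\cdot,\cdot)$ for the scalar product of $L^2(\mathbb D)$. In \eqref{weak} take $\Theta(m)=(m-\bar m,\zeta)^2$. Integrate by parts and divide by the eigenvalue, to get
\[
\E\bigl[(m-\bar m,\zeta)\,(\hat\Phi(m)-\hat\Phi(\bar m),\zeta)\bigr]=0
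\]
Summing over an orthonormal basis gives $\E\,(m-\bar m,\hat\Phi(m)-\hat\Phi(\bar m))=0$. Hence $m=\bar m$ almost surely. With Step 2 this is \eqref{le}. By \eqref{siglim} and \eqref{cur}, $N^{2-d}\sigma/\ve^2\to\Phi(\ve_*)/\ve_*$, which is \eqref{fick}.

\medskip\noindent\emph{The case $\ve_*=0$.}
Now \eqref{grad} and the boundary values give $m\equiv n(0)$, which is \eqref{le}. For the current we use \eqref{s2} with $e=e_1$. Since $\rho_0(Z_K(i))=0$, we may replace $\rho$ by $\rho-\rho_0$ there. By Lemma \ref{res},
\[
\frac N{|\ve|}\,|(\rho-\rho_0)(R_K(i))|\le CN^{1-4(d+1)/5+d/2}\to0,\qquad
N^{-d}\sum_i|(\rho-\rho_0)(x_i)|\le C|\ve|
\]
With \eqref{sbp}, for $\varphi=\varphi(u_1)$,
\[
\E\int\varphi\,S^{e_1}(\xi)\,\id u=-\lim\frac{N^{-d}}\ve\sum_i\varphi'(i_1/N)\,(\rho-\pi_0)(x_i)
\]
Let $\varphi$ increase from $0$ to $1$ within $(0,\delta)$ and decrease back to $0$ within $(1-\delta,1)$. By Lemma \ref{res}, the left interval contributes $O(\sqrt\delta)$, and on the right interval $\rho$ may be replaced by $\pi_\ve$ at the same cost. There (E1) gives
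\[
(\pi_\ve-\pi_0)(x_i)=\int_0^\ve\sum_j\operatorname{Cov}_{\pi_\mu}(x_i,x_j)\,\id\mu=\ve\,[\chi(0)+o(1)]
\]
Letting $\delta\to0$ we find $\E\int S^{e_1}(\xi)\,\id u=\chi(0)$. By \eqref{ohm} and \eqref{siglim}, $N^{2-d}\sigma/\ve^2\to\kappa(0)$. This is also the limit of $\Phi(\ve)/\ve$, so \eqref{fick} holds.

\subsection{The error of the ensemble}

\begin{proof}[End of the proof of Theorem \ref{main}]
On $\Z^d$ put
\[
V_T=\int_0^Te^{tL}j_{e_1}\,\id t,\qquad\xi^T=\theta^{e_1}+\nabla\Gamma_{V_T}
\]
By finite speed of propagation, $\xi^T_e$ is a continuous function of $x$. Reversibility gives
\[
\langle\theta^{e_1},\nabla\Gamma_V\rangle=-\sum_i\nu_\mu(j_{e_1}\tau_iV),\qquad
\|\nabla\Gamma_V\|^2=-\sum_i\nu_\mu(V\tau_iLV)
\]
Since $LV_T=e^{TL}j_{e_1}-j_{e_1}$, we get
\begin{equation}\label{tail}
\|\xi^T\|^2=\|\theta^{e_1}\|^2-2\int_0^T\caC_\mu+\Bigl(\int_0^T\caC_\mu-\int_T^{2T}\caC_\mu\Bigr)=\kappa(\mu)+\int_{2T}^\infty\caC_\mu
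\end{equation}
The last integral is therefore continuous in $\mu$. By Dini's theorem it tends to zero uniformly on compact sets as $T\to\infty$.

In the slab, $\|\nabla_ie^{tL_0}j_b\|_\infty\le C_Te^{-\operatorname{dist}(i,b)}$ for $t\le T$. Also $e^{tL_0}j_b-e^{tL}j_b\to0$ uniformly as the distance from $b$ to the faces grows. Because $v(0)=0$ and $v(1)=\ve$, the first sum in \eqref{WT} cancels $F$ on the flips. Hence $(N/\ve)(F-\nabla W_T)$ is bounded on all transitions. On bonds $(i,i+e)$ at distance at least $\sqrt N$ from the faces it equals
\[
-\frac{v'(i_1/N)}\ve\,\tau_i\xi_e^T+o(1)
\]
uniformly. The remaining transitions are a vanishing fraction and can be dropped.

The logarithmic and arithmetic means of $s$ and $t$ differ by at most $|s-t|$. By \eqref{apriori} we may thus replace $c(x,x^b)$ by the arithmetic mean of $q(x,x^b)$ and $q(x^b,x)$. The convergence $P_N\to P$ then gives
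\[
N^{2-d}\|F-\nabla W_T\|_c^2=\int_0^1v'^2\Bigl[\kappa(\bar v)+\int_{2T}^\infty\caC_{\bar v}\Bigr]\id u+\ve^2o(1)
\]
Subtract \eqref{fick}, as \eqref{pyth} prescribes. Since $\kappa(\bar v)\bar v'=\Phi(\ve)$ and $\int v'=\int\bar v'=\ve$,
\[
\int_0^1\kappa(\bar v)\,v'^2\,\id u-\ve\,\Phi(\ve)=\int_0^1\kappa(\bar v)(v'-\bar v')^2\,\id u
\]
This proves \eqref{err}. The last assertion follows from the uniform decay of the tail in \eqref{tail} and from $\ve\Phi(\ve)\ge\ve^2/C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $N$ and let $\ve\to0$. Then $c\to\gamma$ and $\bar v(u)/\ve\to u$, while $\nabla(\psi-h)=O(\ve^2)$ by Theorem \ref{gen}. With $J=\sum_{b\parallel e_1}j_b$, the function $(h-W_T)/\ve$ tends to $N^{-1}\int_T^\infty e^{tL_0}J\,\id t$ up to a constant. Therefore
\[
r_N(T):=\lim_{\ve\to0}\frac{I(W_T)}{\ve^2N^{d-2}}=N^{-d}\int_{2T}^\infty\rho_0(J\,e^{tL_0}J)\,\id t
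\]
For each $N$ this decreases to zero as $T\to\infty$. By the uniformity in \eqref{err}, $\lim_Nr_N(T)=\int_{2T}^\infty\caC_0$. These two facts imply $\sup_Nr_N(T)\to0$.

Take $T$ so large that this supremum is below $\eta$ and that the integral in \eqref{err} is below $\eta\ve^2/2$ for all $0<|\ve|\le\ve_0$. Theorem \ref{main} gives the claim for all $N$ beyond some $N_1$. For the finitely many $N\le N_1$ it holds once $|\ve|$ is small, which the choice of $\delta$ ensures.
\end{proof}

\section{Conclusions}

For a boundary driven lattice gas, McLennan's ensemble needs a small gradient and not a small difference between the reservoirs. It gives the stationary thermodynamic forces with vanishing relative error. Cutting off its time integral at $T$ costs exactly the Green--Kubo integral beyond $2T$. For the one-dimensional example of \cite{MN} this holds for every finite-range interaction, every temperature and every pair of chemical potentials.

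Two things are not proved here. Our argument uses compactness and gives no rate in $N$. In dimensions $d\ge2$ it needs the mixing properties (E1)--(E6), so it says nothing about the region of phase coexistence.

\end{document}
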